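\documentclass[journal]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{rk}{Remark}
\newtheorem{ass}{Assumption}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\minimise}{minimise}

\title{The Critical Communication Rate for\\ Real-Time and Distributed NMPC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of neighbour-to-neighbour communication rounds per sample needed to stabilise a nonlinear network locally, with constants independent of its size, is determined exactly. The network may be heterogeneous, time-varying and subject to convex input constraints, on any graph of sub-exponential growth. Let $\beta(\lambda)$ be the best growth exponent that centralised control achieves on the linearisation, in a norm that weights distance exponentially at rate $\lambda$. It is proven that the best exponent with $M>1$ rounds per sample is $\sup_{\lambda\geq0}(\beta(\lambda)-\lambda M)$, so that the critical rate is $\sup_{\lambda>0}\beta(\lambda)/\lambda$. Below this rate, every distributed scheme of finite gain amplifies some local disturbance exponentially, whatever its optimiser, memory or message size. Above it, a real-time \textit{Nonlinear Model Predictive Control} (NMPC) scheme, in which each agent solves one local convex program per sample, is input-to-state stable in every $\ell^p$ norm. For small isolated disturbances, its cost is arbitrarily close to the best possible at the same rate. The proof rests on a continuation in the weight $\lambda$. A rank test for the critical rate is derived and applied to a chain of unstable reactors.
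\end{abstract}

\section{Introduction}
\label{sec:intro}

In distributed NMPC, the agents of a network compute their inputs by exchanging messages with their neighbours while the plant keeps moving. Only a limited number of exchanges fits into a sampling period. Hours and Jones \cite{hours} designed a decomposition scheme around this limitation. They proved that its sub-optimality error stays bounded if enough iterations are performed per sample, and studied numerically how a fixed communication rate affects the closed loop. Stability of the combined system-optimiser dynamics has since been established for centralised \cite{liao,zanelli} and decentralised \cite{stomberg,pierer} real-time methods. Each of these results is a sufficient condition for a particular optimiser, with constants attached to the whole network. Simulations suggest that the required number of iterations need not grow with the network \cite{stomberg2}, in line with the decay of sensitivity in graph-structured programs \cite{shin1}. This leaves the underlying question open: how many rounds per sample does a class of networks need, and which scheme works with that number?

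Linear distributed control provides partial answers. When messages travel at least as fast as the plant, controller design is convex \cite{bamieh,rotkowitz}. \textit{System Level Synthesis} (SLS) expresses communication delays as support constraints on the closed-loop responses, and regards their feasibility as a generalised form of controllability \cite{wang}. For unconstrained linear time-invariant networks, a sufficiently large communication radius gives stability and near-optimality uniformly in the size \cite{shin2}, a result recently refined in \cite{zhou}. These radii come from decay and small-gain estimates, and are not shown to be necessary. Exact rank conditions are classical for two-dimensional systems \cite{bisiacco} and for systems over commutative Banach algebras \cite{green}, but they rely on translation invariance and linearity. To our knowledge, no necessary and sufficient rate is known for general networks.

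This paper provides one, for heterogeneous and time-varying nonlinear networks with convex input constraints, around an arbitrary feasible trajectory. Let $\beta(\lambda)$ be the best growth exponent achievable by \textit{centralised} control of the linearisation, when the agents at distance $d$ from a given one are weighted by $e^{\lambda d}$. Our main result, Theorem~\ref{th:main}, states that with $M>1$ rounds per sample, the best exponent achievable with size-independent constants is
\begin{equation}
\label{eq:Gamma}
\Gamma(M):=\sup_{\lambda\geq0}\big(\beta(\lambda)-\lambda M\big).
\end{equation}
Such a network can be stabilised if and only if $\beta(0)<0$ and $M$ exceeds
\begin{equation}
\label{eq:Mstar}
M^\ast:=\sup_{\lambda>0}\frac{\beta(\lambda)}{\lambda}.
\end{equation}
Thus $M^\ast$ plays the role of the critical bit rate in the data-rate theorem \cite{nair}, the limited resource being the speed of messages instead of their length. Necessity holds for all controllers, so that no choice of optimiser or penalty parameter can circumvent it. Sufficiency is obtained with a real-time NMPC scheme. Two consequences deserve mention. First, communicating faster than the plant is not enough, as $M^\ast$ can be arbitrarily large for a plant that propagates by one hop per sample. Second, two rounds per sample suffice for every centrally stabilisable network that is not exponentially unstable in open loop.

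The difficulty lies in the fact that each weight $\lambda$ comes with its own centralised input, and that none of these respects the information constraint. We join them into a single input by lowering the weight in small steps, on time intervals of doubling length, so that almost nothing is left beyond the reach of the messages. This continuation is the new ingredient. Exponential weights go back to \cite{combes}, and ratios such as \eqref{eq:Mstar} are familiar from the theory of uncontrolled fronts \cite{saarloos}. The implementation of a controller as a sum of responses to reconstructed disturbances, and its robustness to residuals, are taken from SLS \cite{wang,matni,ho}. SLS has been combined with linear MPC in \cite{amo}.

In Section~\ref{sec:scheme}, the problem and the scheme are presented. In Section~\ref{sec:tools}, the weighted exponents are introduced and the continuation is carried out. The critical rate is established in Section~\ref{sec:rate}. Its computation is discussed in Section~\ref{sec:comp}, and examples are solved in Section~\ref{sec:ex}.

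\section{Background}
\label{sec:back}

The agents are the vertices of a countable undirected graph with distance $d$. We write $\Bcal(j,r):=\{i\mid d(i,j)\leq r\}$ and $\vol(r):=\sup_j\#\Bcal(j,r)$. The Euclidean norm is denoted by $|\cdot|$ and its closed unit ball by $\mathbb{B}$.

\begin{definition}[Gauge]
Given a closed convex set $\Ucal\ni0$, the gauge of a vector $u$ is
\[
[u]:=\inf\{c>0\mid u\in c\,(\Ucal\cap\mathbb{B})\}\in[0,+\infty].
\]
\end{definition}

The gauge is sub-additive and positively homogeneous. Moreover, $|u|\leq[u]$, and $[u]\leq1$ if and only if $u\in\Ucal\cap\mathbb{B}$. If $\Ucal$ coincides with a cone inside $\mathbb{B}$, then $[u]=|u|$ on this cone and $[u]=+\infty$ elsewhere.

A \textit{pair} $y=(\xi,\nu)$ consists of a state $\xi_i$ and an input $\nu_i$ for each agent. Its size at agent $i$ is
\[
|y_i|:=\big(|\xi_i|^2+[\nu_i]^2\big)^{1/2},
\]
the gauge being that of the agent's input constraint at the current time. A state $\xi$ is identified with the pair $(\xi,0)$. The $\ell^p$ norm of $(|y_i|)_i$ is denoted by $\|y\|_p$. If $y$ vanishes outside the connected component of $j$, we set, for $\lambda\geq0$,
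\[
\|y\|_{\lambda,j}:=\Big(\sum_ie^{2\lambda d(i,j)}|y_i|^2\Big)^{1/2},
\]
where the sum runs over that component. All these quantities are sub-additive and positively homogeneous.

\begin{lem}[Schur test]
\label{lem:schur}
If $|y_i|\leq\sum_{l\in\Bcal(i,r)}|s_l|$ for all $i$, then $\|y\|_p\leq\vol(r)\|s\|_p$ for all $p\in[1,\infty]$, and $\|y\|_{\lambda,j}\leq e^{\lambda r}\vol(r)\|s\|_{\lambda,j}$.
\end{lem}
\begin{IEEEproof}
The indicator matrix of $d(i,l)\leq r$ has row and column sums at most $\vol(r)$. On its support, $d(i,j)\leq d(l,j)+r$.
\end{IEEEproof}

\section{Distributed NMPC under a limited communication rate}
\label{sec:scheme}

\subsection{Problem formulation}

A feasible reference trajectory is given, for instance an optimal steady state or the nominal closed-loop trajectory of a centralised NMPC controller. In deviations from it, the plant reads
\begin{equation}
\label{eq:plant}
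x_i(k+1)=f_{i,k}\big(x_{\Bcal(i,1)}(k),u_i(k)\big)+w_i(k+1),
\end{equation}
with $x(0)=w(0)$ and $u_i(k)\in\Ucal_{i,k}$. All local vectors are finite-dimensional. The sets $\Ucal_{i,k}$ are closed, convex and contain $0$, possibly on their boundary. No assumption is made on the active set along the reference. We write $z(k):=(x(k),u(k))$.

\begin{ass}
\label{ass:smooth}
There exists $L>0$ such that, for all $i$ and $k$,
\[
f_{i,k}=\sum_{l\in\Bcal(i,1)}A_{il}(k)x_l+B_i(k)u_i+R_{i,k},
\]
where $\|A_{il}(k)\|,\|B_i(k)\|\leq L$ and
\[
|R_{i,k}|\leq L\Big(|u_i|^2+\sum_{l\in\Bcal(i,1)}|x_l|^2\Big)
\]
whenever these $u_i$ and $x_l$ lie in $\mathbb{B}$.
\end{ass}

\begin{ass}[Sub-exponential growth]
\label{ass:growth}
For all $r$, $\vol(r)$ is finite, and $r^{-1}\log\vol(r)\to0$ as $r\to\infty$.
\end{ass}

Both assumptions are in force throughout. The second one, also made in \cite{shin2,zhou}, covers chains, grids and all graphs of polynomial growth.

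\begin{rk}
The graph need not be connected. A family of finite networks is represented by its disjoint union, and every constant below is then uniform over the family. This is the sense in which the results are independent of the size.
\end{rk}

Let $F_ky:=A(k)\xi+B(k)\nu$ and $a:=\max\{1,2L\vol(1)\}$. By Lemma~\ref{lem:schur},
\begin{equation}
\label{eq:bounds}
\begin{gathered}
\|F_ky\|_p\leq a\|y\|_p,\quad\|F_ky\|_{\lambda,j}\leq ae^{\lambda}\|y\|_{\lambda,j},\\
\|R_k(z)\|_p\leq a\|z\|_\infty\|z\|_p\quad\text{if }\|z\|_\infty\leq1.
\end{gathered}
\end{equation}
A sequence of pairs with $\xi(k+1)=F_ky(k)$ is called a \textit{linear trajectory}.

Fix a real number $M>1$ and let $\tau(k):=\lfloor Mk\rfloor$. At sample $k$, the agents measure their states, perform $\tau(k+1)-\tau(k)\geq1$ rounds of communication with their neighbours, and apply their inputs. Hence there are $M$ rounds per sample on average.

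\begin{definition}[Rate-$M$ controller]
A rate-$M$ controller chooses $u_i(k)\in\Ucal_{i,k}$ as an arbitrary function of
\[
\{x_l(t)\mid t\leq k,\ d(i,l)\leq\tau(k+1)-\tau(t)\},
\]
with $u_i(k)=0$ when all these measurements vanish.
\end{definition}

\begin{rk}
The controller may be discontinuous and may know the whole model. Its memory, computing power and message size are unlimited. Every scheme that leaves the undisturbed plant on its reference, and uses a fixed number of exchanges between neighbours per sample, is of this type. This includes \cite{stomberg}, and \cite{hours} when step sizes are selected from local data.
\end{rk}

An \textit{impulse} at $(j,k_0)$ is a disturbance whose only non-zero entry is $w_j(k_0)$. The norm of this entry is denoted by $|w|$.

\begin{definition}[Confinement]
A sequence of pairs $y$ is \textit{confined} to $(j,k_0)$ if it vanishes before time $k_0$ and, for $k\geq k_0$,
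\begin{align*}
\xi_i(k)&=0\quad\text{if }d(i,j)>\tau(k)-\tau(k_0),\\
\nu_i(k)&=0\quad\text{if }d(i,j)>\tau(k+1)-\tau(k_0).
\end{align*}
It is \textit{issued from} $\delta$ if in addition $\xi_j(k_0)=\delta$.
\end{definition}

At time $k_0+t$, a confined sequence is supported in $\Bcal(j,M(t+1)+1)$, hence on at most
\[
V_t:=\vol\big(M(t+1)+1\big)
\]
agents, and $V_t$ is sub-exponential in $t$. Confinement is transitive: if $k_1\geq k_0$ and $d(l,j)\leq\tau(k_1)-\tau(k_0)$, a sequence confined to $(l,k_1)$ is confined to $(j,k_0)$.

\begin{lem}
\label{lem:cone}
Under a rate-$M$ controller, the response of \eqref{eq:plant} to an impulse at $(j,k_0)$ is confined to $(j,k_0)$. So is the linear trajectory with the same initial state and inputs.
\end{lem}
\begin{IEEEproof}
Proceed by induction on $k$. If $u_i(k)\neq0$, then $x_l(t)\neq0$ for some $t\leq k$ and some $l$ with $d(i,l)\leq\tau(k+1)-\tau(t)$. As $d(l,j)\leq\tau(t)-\tau(k_0)$, the condition on the inputs follows. The next state of $i$ is zero unless $u_i(k)$ or a state in $\Bcal(i,1)$ is non-zero, for both dynamics. Since $\tau(k+1)\geq\tau(k)+1$, the condition on the states follows.
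\end{IEEEproof}

\subsection{A decomposition scheme along information cones}

At every sample, each agent plans the response of the network to the part $\delta$ of its own state that earlier plans did not predict. It may use all the actuators that its message can reach in time. Given a horizon $T$ and a discount exponent $b\leq0$, the local problem of agent $j$ at time $k$ is
\begin{align}
\label{eq:local}
&\minimise_y~J(y):=\sum_{t=0}^Te^{-2bt}\|y(k+t)\|_2^2\\
&\text{s.t.}~~\xi(k+t+1)=F_{k+t}\,y(k+t),\quad0\leq t<T,\nonumber\\
&\phantom{\text{s.t.}}~~y\text{ is confined to }(j,k)\text{ and issued from }\delta.\nonumber
\end{align}
With $f$ in place of $F$, this is an NMPC problem without terminal ingredients. As written, it is its Gauss-Newton approximation at the reference, that is, one real-time iteration \cite{diehl}. It is convex and involves at most $V_T$ agents. The gauge charges each plan for the share of the actuator range that it uses, which allows plans to be added.

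Let $J^\ast$ be the optimal value of \eqref{eq:local}. Given a tolerance $\eta\geq0$, a \textit{plan} is any feasible point with $J\leq(1+\eta)J^\ast$. The plan computed by agent $j$ at time $k$ is denoted by $y^{j,k}$, with $y^{j,k}=0$ for $k<0$.

\begin{algorithm}[h!]
\caption{\label{algo:main}Real-time decomposition at agent $i$ and sample $k$}
\begin{algorithmic}
\State \textbf{Input:} Measurement $x_i(k)$ and the plans received so far.
\State \underline{\textbf{Innovation}}: $\delta_i(k)\leftarrow x_i(k)-\sum_{t=1}^{T-1}\sum_j\xi_i^{j,k-t}(k)$
\State \underline{\textbf{Local problem}}: compute a plan $y^{i,k}$ for $\delta=\delta_i(k)$
\State \underline{\textbf{Communication}}: in each round, forward to the neighbours all known plans of age less than $T$
\State \underline{\textbf{Control}}: $u_i(k)\leftarrow$ projection onto $\Ucal_{i,k}$ of
\Statex \hspace{2cm}$\sum_{t=0}^{T-1}\sum_j\nu_i^{j,k-t}(k)$
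\end{algorithmic}
\end{algorithm}

A plan computed at time $k-t$ has travelled $\tau(k)-\tau(k-t)$ hops when the innovation is formed, and $\tau(k+1)-\tau(k-t)$ hops when the input is applied. By confinement, every non-zero term of the two sums is therefore available. Hence Algorithm~\ref{algo:main} is a rate-$M$ controller.

\section{Theoretical tools: weighted stabilisability and continuation}
\label{sec:tools}

\subsection{Two growth exponents}

\begin{definition}[Weighted exponent]
For $\lambda\geq0$, $\beta(\lambda)$ is the infimum of the real numbers $b$ for which there exists $C$ with the following property. For all $j$, $k_0$ and all states $\xi_0$ with $\|\xi_0\|_{\lambda,j}<\infty$, some linear trajectory with $\xi(k_0)=\xi_0$ satisfies
\[
\|y(k_0+t)\|_{\lambda,j}\leq Ce^{bt}\|\xi_0\|_{\lambda,j}\quad\text{for all }t\geq0.
\]
\end{definition}

No information constraint appears in this definition. In particular, $\beta(0)<0$ means that the constrained linearisation is uniformly stabilisable by centralised control. The value $-\infty$ is allowed, and the zero input gives
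\begin{equation}
\label{eq:free}
\beta(\lambda)\leq\lambda+\log a.
\end{equation}
The quantities $\Gamma(M)$ and $M^\ast$ are defined by \eqref{eq:Gamma} and \eqref{eq:Mstar}.

\begin{definition}[Confined exponent]
The number $\gamma(M)$ is the infimum of the real numbers $b$ for which there exists $C$ with the following property. For all $j$, $k_0$ and $\delta$, some linear trajectory confined to $(j,k_0)$ and issued from $\delta$ satisfies $\|y(k_0+t)\|_2\leq Ce^{bt}|\delta|$ for all $t\geq0$.
\end{definition}

Let $E$ be the multiplication by $e^{\lambda d(i,j)}$ on the component of $j$, and $A_{\lambda,j}:=EAE^{-1}$. Then $\|y\|_{\lambda,j}=\|Ey\|_2$. As $B$ is block diagonal, $y$ is a linear trajectory of $(A,B)$ if and only if $Ey$ is one of $(A_{\lambda,j},B)$.

\begin{lem}[Small weights]
\label{lem:small}
If $\beta(0)<0$, there exists $\lambda_0>0$ such that $\sup_{0\leq\lambda\leq\lambda_0}\beta(\lambda)<0$.
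\end{lem}
\begin{IEEEproof}
There exist $C$ and $T'$ such that every $\xi_0$ admits a linear trajectory of $(A,B)$ with $\|y(k_0+t)\|_2\leq C\|\xi_0\|_2$ for all $t$ and $\|\xi(k_0+T')\|_2\leq\|\xi_0\|_2/4$. By Lemma~\ref{lem:schur}, $\|A_{\lambda,j}(k)-A(k)\|_2\leq a(e^\lambda-1)$. Apply the same inputs to $(A_{\lambda,j},B)$. For $\lambda$ below some $\lambda_0$ depending only on $a$, $C$ and $T'$, the states change by at most $\|\xi_0\|_2/4$ during $T'$ steps. The norm is thus halved, and repeating the procedure gives $\beta(\lambda)\leq-(\log2)/T'$.
\end{IEEEproof}

\subsection{Superposition and repair}

\begin{lem}[Superposition]
\label{lem:super}
Let $b>\gamma(M)$ and $\lambda\geq0$. There exists $C$ such that, for all $j$, $k_1$ and $\xi_0$, some linear trajectory with $\xi(k_1)=\xi_0$ satisfies
\[
\|y(k_1+t)\|_{\lambda,j}\leq Ce^{(b+\lambda M)t}\|\xi_0\|_{\lambda,j}.
\]
If $k_0\leq k_1$ and $\xi_0$ is supported in $\Bcal(j,\tau(k_1)-\tau(k_0))$, this trajectory is confined to $(j,k_0)$. In particular, $\Gamma(M)\leq\gamma(M)$.
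\end{lem}
\begin{IEEEproof}
Take $b'\in(\gamma(M),b)$ and add the confined trajectories of exponent $b'$ issued from the components $\xi_{0,l}$ at $(l,k_1)$. The sum is locally finite, and
\[
|y_i(k_1+t)|\leq C'e^{b't}\sum_{l\in\Bcal(i,M(t+1)+1)}|\xi_{0,l}|.
\]
The estimate follows from Lemma~\ref{lem:schur}, since $V_te^{(b'-b)t}$ is bounded. Confinement follows by transitivity.
\end{IEEEproof}

The \textit{defect} of a sequence confined to $(j,k_0)$ is
\[
\Delta(k):=F_{k-1}y(k-1)-\xi(k),\quad k>k_0.
\]
It is supported in $\Bcal(j,\tau(k)-\tau(k_0))$. The next Lemma is a constrained version of the Neumann series used in robust SLS \cite{matni}.

\begin{lem}[Repair]
\label{lem:repair}
Let $b\in\mathbb{R}$, $C>0$ and $\theta<1$. Assume that for all $j$, $k_0$ and $\delta$, some sequence confined to $(j,k_0)$ and issued from $\delta$ satisfies
\begin{align*}
\sum_{t\geq0}e^{-bt}\|y(k_0+t)\|_1&\leq C|\delta|,\\
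\sum_{t\geq1}e^{-bt}\|\Delta(k_0+t)\|_1&\leq\theta|\delta|.
\end{align*}
Then $\gamma(M)\leq b$.
\end{lem}
\begin{IEEEproof}
For every $(l,k)$ with $\Delta_l(k)\neq0$, add to $y$ the sequence issued from $\Delta_l(k)$ at $(l,k)$. This cancels the defect of $y$ and preserves confinement. Treat the defects of the added sequences in the same way, and so on. The $m$-th generation starts no earlier than $k_0+m$, so the total sum is locally finite. It is a confined linear trajectory issued from $\delta$. In the norm $\sum_te^{-bt}\|\cdot\|_1$, the $m$-th generation is bounded by $C\theta^m|\delta|$. Hence the sum is bounded by $Ce^{bt}|\delta|/(1-\theta)$ in $\ell^1$, and therefore in $\ell^2$, at time $k_0+t$.
\end{IEEEproof}

\subsection{Continuation in the weight}

The following Theorem converts the information constraint into a one-parameter family of centralised problems.

\begin{theo}
\label{th:cont}
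For all $M>1$, $\gamma(M)=\Gamma(M)$.
\end{theo}
\begin{IEEEproof}
By Lemma~\ref{lem:super}, it suffices to prove that $\gamma(M)\leq b$ for every $b>\Gamma(M)$. Choose $\epsilon>0$ with $\Gamma(M)<b-4\epsilon$. As $M>1$, there is an integer $S\geq1$ such that $\Lambda:=S\epsilon/M$ satisfies
\begin{equation}
\label{eq:Lambda}
\log a+\Lambda\leq b+\Lambda M-4\epsilon.
\end{equation}
Fix $j$, $k_0$ and $\delta$, and count time by $t=k-k_0$. For $0\leq s\leq S$, define
\[
\lambda^{(s)}:=\Lambda-\frac{s\epsilon}{M},\quad N_s(t,y):=e^{-(b+\lambda^{(s)}M)t}\|y\|_{\lambda^{(s)},j}.
\]
Since $\beta(\lambda^{(s)})<b+\lambda^{(s)}M-4\epsilon$ for each of these finitely many weights, there exists $C\geq1$, independent of $j$ and $k_0$, such that any state $\xi$ at any time $t'$ admits a linear trajectory with
\begin{equation}
\label{eq:decay}
N_s(t,y(t))\leq Ce^{-4\epsilon(t-t')}N_s(t',\xi),\quad t\geq t'.
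\end{equation}
Moreover, $\|y\|_{\lambda,j}$ is non-decreasing in $\lambda$, so that
\begin{equation}
\label{eq:switch}
N_s(t,y)\leq e^{\epsilon t}N_{s-1}(t,y).
\end{equation}

\textit{Step 1: a centralised trajectory.} Let $t_1\geq1$ be an integer with $Ce^{-\epsilon t_1}\leq1$. Set $t_s:=2^{s-1}t_1$ for $s\leq S$, and $t_{S+1}:=\infty$. Starting from $\delta$ at agent $j$, apply the zero input for $t<t_1$. For $t_s\leq t<t_{s+1}$, apply the input given by \eqref{eq:decay} with index $s$ and $t'=t_s$. We claim that
\begin{equation}
\label{eq:ind}
N_{s-1}(t_s,\xi(t_s))\leq e^{-2\epsilon t_s}|\delta|,\quad1\leq s\leq S.
\end{equation}
For $s=1$, this follows from \eqref{eq:bounds} and \eqref{eq:Lambda}. If \eqref{eq:ind} holds for some $s$, then \eqref{eq:switch} and \eqref{eq:decay} give
\begin{equation}
\label{eq:phase}
N_s(t,y(t))\leq Ce^{-4\epsilon(t-t_s)-\epsilon t_s}|\delta|\leq Ce^{-\epsilon t}|\delta|
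\end{equation}
for $t_s\leq t<t_{s+1}$. If $s<S$, the first bound also holds for the state at $t_{s+1}=2t_s$. There it equals $Ce^{-5\epsilon t_s}|\delta|\leq e^{-2\epsilon t_{s+1}}|\delta|$, which proves the claim.

\textit{Step 2: truncation.} Split $y=\tilde y+y^\perp$, where $\tilde y(t)$ keeps the agents with $d(i,j)\leq\tau(k_0+t)-\tau(k_0)$. The sequence $\tilde y$ is confined and issued from $\delta$. For $t<t_1$, $y(t)$ is supported in $\Bcal(j,t)$, so $y^\perp(t)=0$. The discarded agents satisfy $d(i,j)>Mt$. Hence, for $t_s\leq t<t_{s+1}$, \eqref{eq:phase} yields
\[
\|y^\perp(t)\|_2\leq e^{-\lambda^{(s)}Mt}\|y(t)\|_{\lambda^{(s)},j}\leq Ce^{(b-\epsilon)t}|\delta|.
\]
The defect of $\tilde y$ is $\Delta(t)=\xi^\perp(t)-Fy^\perp(t-1)$. It vanishes for $t<t_1$ and is supported on at most $V_t$ agents. By \eqref{eq:bounds},
\[
\sum_{t\geq1}e^{-bt}\|\Delta(t)\|_1\leq C(1+ae^{\epsilon-b})\sum_{t\geq t_1}V_te^{-\epsilon t}\,|\delta|.
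\]
As $C$ does not depend on $t_1$, we can fix $t_1$ so large that the right-hand side is at most $|\delta|/2$.

\textit{Step 3: repair.} Since $\lambda^{(S)}=0$, \eqref{eq:phase} gives $\|\tilde y(t)\|_1\leq CV_te^{(b-\epsilon)t}|\delta|$ for $t\geq t_S$. For $t<t_S$, \eqref{eq:bounds} and \eqref{eq:phase} bound $\|\tilde y(t)\|_1$ by a constant multiple of $|\delta|$. All constants are independent of $j$, $k_0$ and $\delta$, so Lemma~\ref{lem:repair} gives $\gamma(M)\leq b$.
\end{IEEEproof}

\section{The critical communication rate}
\label{sec:rate}

\subsection{A lower bound for all controllers}

\begin{theo}
\label{th:lower}
Let $M>1$ and $T\geq1$. Consider a rate-$M$ controller and numbers $r,G,g>0$ such that the response to every impulse, at any $(j,k_0)$ and with $|w|\leq r$, satisfies
\begin{gather*}
|x_i(k)|,\,|u_i(k)|\leq G|w|\quad\text{for all }i\text{ and }k<k_0+T,\\
\|x(k_0+T)\|_\infty\leq g|w|.
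\end{gather*}
Then
\begin{equation}
\label{eq:lower}
g\geq e^{\Gamma(M)T}/V_T.
\end{equation}
\end{theo}
\begin{IEEEproof}
Fix $0<\epsilon\leq\min\{r,1/G\}$. Given $j$, $k_0$ and $\delta\neq0$, apply the impulse $\epsilon\delta/|\delta|$. Before time $k_0+T$, the inputs lie in $\Ucal_{i,k}\cap\mathbb{B}$, so that $[u_i(k)]\leq1$, and the remainder satisfies $\|R_k\|_\infty\leq aG^2\epsilon^2$. The linear trajectory with the same inputs is confined by Lemma~\ref{lem:cone}, and
\[
\|\xi(k_0+t)-x(k_0+t)\|_\infty\leq Ta^TG^2\epsilon^2,\quad t\leq T.
\]
Set this trajectory to zero from time $k_0+T$ on, and multiply it by $|\delta|/\epsilon$. The result is confined, issued from $\delta$, and bounded in $\ell^1$ by a multiple of $|\delta|$ that is independent of $j$ and $k_0$. Its only defect occurs at time $k_0+T$, and has $\ell^1$ norm at most $V_T(g+Ta^TG^2\epsilon)|\delta|$. By Lemma~\ref{lem:repair},
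\[
e^{\gamma(M)T}\leq V_T(g+Ta^TG^2\epsilon).
\]
Let $\epsilon\to0$ and use $\Gamma(M)\leq\gamma(M)$.
\end{IEEEproof}

\subsection{Stability of the decomposition scheme}

The next proof follows the usual argument for MPC without terminal constraints \cite{grune}. Theorem~\ref{th:cont} supplies the controllability property that it needs.

\begin{lem}[Decay of plans]
\label{lem:plans}
Let $b>\Gamma(M)$. There exist $c>1$ and $\theta\in(0,1)$, independent of $T$, such that for $\eta\leq\theta^{2T}$ every plan satisfies
\[
\|y(k+t)\|_2\leq\sqrt{3c}\,\theta^te^{bt}|\delta|,\quad0\leq t\leq T.
\]
\end{lem}
\begin{IEEEproof}
Let $\ell_t:=e^{-2bt}\|y(k+t)\|_2^2$ and $J_t:=\sum_{s=t}^T\ell_s$. Apply Theorem~\ref{th:cont} and Lemma~\ref{lem:super}, with $\lambda=0$ and an exponent in $(\Gamma(M),b)$. They provide $c>1$ such that the part of the plan from time $k+t$ on can be replaced by a confined one of cost at most $ce^{-2bt}\|\xi(k+t)\|_2^2\leq c\ell_t$. For $t=0$, this gives $J^\ast\leq c|\delta|^2$. In general, $J^\ast\leq J_0-J_t+c\ell_t$, hence $J_t\leq c\ell_t+\eta J^\ast$. With $\theta^2:=1-1/c$,
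\[
J_{t+1}=J_t-\ell_t\leq\theta^2J_t+(1-\theta^2)\eta J^\ast.
\]
Therefore $\ell_t\leq J_t\leq\theta^{2t}J_0+\eta J^\ast\leq3\theta^{2t}J^\ast$.
\end{IEEEproof}

\begin{theo}[Input-to-state stability]
\label{th:iss}
Let $M>1$ and $\Gamma(M)<b\leq0$. There exist $b_2<b$, $T_0$, $C$ and $r>0$ with the following property. If $T\geq T_0$, $\eta\leq\theta^{2T}$ and $\sup_k\|w(k)\|_\infty\leq r$, then the projection in Algorithm~\ref{algo:main} is never active, and the closed loop with \eqref{eq:plant} satisfies
\begin{equation}
\label{eq:iss}
\|z(k)\|_p\leq C\sum_{s=0}^ke^{b_2(k-s)}\|w(s)\|_p
\end{equation}
for all $k\geq0$ and all $p\in[1,\infty]$.
\end{theo}
\begin{IEEEproof}
Let $b_1:=b+\frac12\log\theta$. By Lemmas~\ref{lem:schur} and~\ref{lem:plans}, and since $V_t\theta^{t/2}$ is bounded, there exists $C_1\geq1$, independent of $T$, such that
\begin{equation}
\label{eq:sum}
\Big\|\sum_jy^{j,k-t}(k)\Big\|_p\leq C_1e^{b_1t}\|\delta(k-t)\|_p,\quad0\leq t\leq T.
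\end{equation}
As long as the projection is inactive, the definitions of $\delta$ and $u$ give
\begin{equation}
\label{eq:z}
z(k)=\sum_{t=0}^{T-1}\sum_jy^{j,k-t}(k).
\end{equation}
Each plan is a linear trajectory. Applying $F_k$ to \eqref{eq:z} thus yields
\begin{equation}
\label{eq:innov}
\begin{aligned}
\delta(k+1)={}&w(k+1)+R_k(z(k))\\
&+\sum_j\xi^{j,k+1-T}(k+1).
\end{aligned}
\end{equation}
Fix $b_2\in(b_1,b)$ and denote the sum in \eqref{eq:iss} by $W_p(k)$, so that $W_p(k-t)\leq e^{-b_2t}W_p(k)$. Set $C:=2C_1/(1-e^{b_1-b_2})$. Choose $T_0$ and $r$ such that
\[
2C_1e^{(b_1-b_2)T_0}\leq\frac12,\qquad\frac{Cr}{1-e^{b_2}}\leq\frac{e^{b_2}}{2aC}.
\]
We prove by induction that $\|\delta(k)\|_p\leq2W_p(k)$ for all $p$. This holds for $k=0$, as $\delta(0)=w(0)$. Assume that it holds up to time $k$. By \eqref{eq:sum}, the right-hand side of \eqref{eq:z} is bounded in $\ell^p$ by $CW_p(k)$. For $p=\infty$, this is at most $e^{b_2}/(2aC)\leq1$. Hence the gauges of the summed inputs are at most one, the projection is inactive, and \eqref{eq:iss} holds at time $k$. By \eqref{eq:bounds},
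\[
\|R_k(z(k))\|_p\leq\tfrac12e^{b_2}W_p(k)\leq\tfrac12W_p(k+1).
\]
By \eqref{eq:sum} with $t=T$, the last term of \eqref{eq:innov} is also at most $\frac12W_p(k+1)$. As $\|w(k+1)\|_p\leq W_p(k+1)$, the induction is complete.
\end{IEEEproof}

\begin{rk}
The smallness condition bears on each agent separately, so all agents may be disturbed at all times. For small $r$, \eqref{eq:iss} also enforces any state constraint that the reference satisfies with a uniform margin.
\end{rk}

\subsection{The threshold}

\begin{theo}[Critical communication rate]
\label{th:main}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:growth} hold and $M>1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There exist a rate-$M$ controller, $C,r>0$ and $b<0$ such that the response to every impulse, at any $(j,k_0)$ and with $|w|\leq r$, satisfies $|x_i(k)|,|u_i(k)|\leq Ce^{b(k-k_0)}|w|$ for all $i$ and $k\geq k_0$.
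\item[(ii)] For suitable parameters, Algorithm~\ref{algo:main} satisfies \eqref{eq:iss} with $b_2<0$ for all disturbances that are small in $\ell^\infty$.
\item[(iii)] $\Gamma(M)<0$.
\item[(iv)] $\beta(0)<0$ and $M>M^\ast$.
\end{enumerate}
In this case, $\Gamma(M)$ is the infimum of the exponents achievable in (i), and also in (ii). If instead $M<M^\ast$, then $\Gamma(M)>0$, and the gain \eqref{eq:lower} of every rate-$M$ controller grows exponentially with $T$.
\end{theo}
\begin{IEEEproof}
Theorem~\ref{th:iss} shows that (iii) implies (ii), with exponents arbitrarily close to $\Gamma(M)$. Clearly (ii) implies (i). If (i) holds, Theorem~\ref{th:lower} gives $e^{\Gamma(M)T}\leq CV_Te^{bT}$ for all $T$. Hence $\Gamma(M)\leq b<0$.

Assume that $\Gamma(M)\leq-\epsilon<0$, so that $\beta(0)<0$. Choose $\Lambda>0$ with $1+(\log a)/\Lambda<M$. Then $\beta(\lambda)/\lambda\leq M-\epsilon/\Lambda$ for $\lambda\leq\Lambda$, and $\beta(\lambda)/\lambda\leq1+(\log a)/\Lambda$ for $\lambda\geq\Lambda$ by \eqref{eq:free}. This proves (iv). Conversely, assume (iv) and take $M'\in(M^\ast,M)$. For $\lambda\geq\lambda_0$, one has $\beta(\lambda)-\lambda M\leq-\lambda_0(M-M')$. The weights $\lambda\leq\lambda_0$ are covered by Lemma~\ref{lem:small}, which gives (iii). Finally, $M<M^\ast$ means that $\beta(\lambda)>\lambda M$ for some $\lambda>0$.
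\end{IEEEproof}

Let $\sigma$ be the open-loop exponent, that is, the infimum of all $b$ such that $\|A(k+t-1)\cdots A(k)\|_2\leq Ce^{bt}$ for some $C$ and all $k,t$.

\begin{cor}
\label{cor:finite}
If $\beta(0)<0$, then
\[
M^\ast\leq1+\max\{\sigma,0\}/\lambda_0<\infty.
\]
In particular, if $\sigma\leq0$, every rate $M>1$ is sufficient.
\end{cor}
\begin{IEEEproof}
For $b>\sigma$, the blocks of $A(k+t-1)\cdots A(k)$ are bounded by $Ce^{bt}$ and vanish beyond distance $t$. Lemma~\ref{lem:schur} then gives $\beta(\lambda)\leq\sigma+\lambda$. Use this for $\lambda\geq\lambda_0$, and Lemma~\ref{lem:small} for $\lambda\leq\lambda_0$.
\end{IEEEproof}

\begin{rk}
On a single finite graph, all weighted norms are equivalent and $\beta$ is constant. The threshold is thus invisible to an analysis that fixes the network. It appears through the growth of the constants with the size, as Section~\ref{sec:ex} illustrates.
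\end{rk}

\begin{rk}
The condition $M>1$ cannot be dropped. On the graph $\Zset$, let $c_{i+1}^+=2c_i+q_{i+1}$ and $q_i^+=u_i$, without constraints. Every state can be brought to zero in two steps, so $\beta\equiv-\infty$. Yet for $M=1$, a unit impulse on $c_0$ at time $0$ gives $c_t(t)=2^t$ under every controller. Nor can Assumption~\ref{ass:growth} be dropped. On the binary tree without inputs, let $x_i^+$ be $0.6$ times the sum of the states of the children of $i$. Then $\Gamma(M)\leq\log(0.6\sqrt2)<0$, but a constant state grows like $1.2^k$.
\end{rk}

\subsection{Optimality of the closed-loop cost}

Working close to the threshold does not require any sacrifice in performance, at least for isolated disturbances.

\begin{theo}
\label{th:cost}
Let $M>1$, $\Gamma(M)<0$ and $\epsilon>0$. Run Algorithm~\ref{algo:main} with $b=0$ and $\eta\leq\theta^{2T}$. For every large enough $T$, there exists $r_T>0$ with the following property. For every impulse with $|w|\leq r_T$, the response $z$ under Algorithm~\ref{algo:main} and the response $z'$ under any rate-$M$ controller satisfy
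\[
\sum_k\|z(k)\|_2^2\leq(1+\epsilon)\sum_k\|z'(k)\|_2^2.
\]
\end{theo}
\begin{IEEEproof}
Denote the two sums by $\Jcal$ and $\Jcal'$, and let the impulse occur at $(j,k_0)$. The constants $C_2,C_3$ below do not depend on $T$. In the proof of Theorem~\ref{th:iss}, $W_p(k)=e^{b_2(k-k_0)}|w|$. Hence \eqref{eq:bounds}, \eqref{eq:sum} and \eqref{eq:innov} give
\[
\sum_{k>k_0}\|\delta(k)\|_2\leq C_2\big(|w|+e^{b_1T}\big)|w|.
\]
In \eqref{eq:z}, separate the plan $y^{j,k_0}$ from the later ones. By \eqref{eq:sum} and sub-additivity,
\[
\sqrt{\Jcal}\leq\sqrt{(1+\eta)J^\ast}+C_3\big(|w|+e^{b_1T}\big)|w|,
\]
where $J^\ast$ is the value of \eqref{eq:local} for the impulse. We may assume that $\Jcal'\leq\Jcal$, so that $\|z'(k)\|_2=O(|w|)$. By Lemma~\ref{lem:cone}, the linear trajectory driven by $u'$ is feasible for \eqref{eq:local}. By \eqref{eq:bounds}, its states are within $O(|w|^2)$ of $x'$ over the horizon. Thus $\sqrt{J^\ast}\leq\sqrt{\Jcal'}+C_T|w|^2$ for some $C_T$. Since $|w|\leq\sqrt{\Jcal'}$, it remains to take $T$ large and then $r_T$ small.
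\end{IEEEproof}

\section{Computational considerations}
\label{sec:comp}

The local problem does not have to be solved exactly. If each $\Ucal_{i,k}$ coincides with a cone inside $\mathbb{B}$, then \eqref{eq:local} is a strongly convex quadratic program in the inputs, over a product of cones. Its conditioning is bounded in terms of $T$, $a$ and $b$. A fixed number of projected gradient steps, started at zero, therefore yields a plan for any given $\eta>0$.

The inputs may also be taken from a minimiser of the nonlinear version of \eqref{eq:local}. Indeed, for fixed $T$, the minimisers of both versions are $O(|\delta|)$, the two costs differ by $O(|\delta|^3)$ on such inputs, and $J^\ast\geq|\delta|^2$. For $\eta>0$ and small $\delta$, these inputs and their linear response thus form a plan. Theorem~\ref{th:iss} then applies with a radius $r$ depending on $T$ and $\eta$.

In the remainder of this section, the critical rate is expressed through uncontrollable modes.

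\begin{ass}
\label{ass:lti}
The matrices $A$ and $B$ do not depend on time, and all the sets $\Ucal_{i,k}$ contain a ball of fixed radius around $0$.
\end{ass}

The gauges are then uniformly equivalent to the Euclidean norm. Let $\Sigma_\lambda$ be the set of all $\zeta\in\Cset$ such that
\begin{equation}
\label{eq:hautus}
\inf_j\,\inf_{\|h\|_2=1}\big(\|(\zeta I-A_{\lambda,j})^\ast h\|_2+\|B^\ast h\|_2\big)=0,
\end{equation}
where $h$ is complex and supported on the component of $j$. The first identity below is a uniform version of the Hautus test for bounded operators, see \cite{takahashi}. A proof is included for completeness.

\begin{prop}
\label{prop:hautus}
Under Assumption~\ref{ass:lti}, $\beta(\lambda)=\sup_{\zeta\in\Sigma_\lambda}\log|\zeta|$. Consequently,
\[
M^\ast=\sup\{\lambda^{-1}\log|\zeta|\mid\lambda>0,\ \zeta\in\Sigma_\lambda\}.
\]
\end{prop}
\begin{IEEEproof}
Write $A$ for $A_{\lambda,j}$ and $\beta$ for $\beta(\lambda)$. All bounds are in $\ell^2$ and uniform in $j$. Let $|\zeta|>e^\beta$. For a trajectory from $\xi_0$ with exponent less than $\log|\zeta|$, the series $(X,Y):=\sum_{t\geq0}\zeta^{-t-1}y(t)$ satisfies $(\zeta I-A)X-BY=\xi_0$ and has norm at most $C\|\xi_0\|_2$. By taking real and imaginary parts, the same equation is solvable for $\xi_0=h$. The inner product with $h$ shows that $\zeta\notin\Sigma_\lambda$.

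Now let $\beta$ be finite, and assume that $\Sigma_\lambda$ misses the circle $|\zeta|=e^\beta$. After dividing $A$ and $B$ by $e^\beta$, we may take $\beta=0$. The infimum in \eqref{eq:hautus} is Lipschitz in $\zeta$, hence bounded away from zero on the unit circle. Let $P(\zeta):=[I-\zeta^{-1}A,\,-\zeta^{-1}B]$ and $P^\sharp(\zeta):=P(1/\zeta)^\top$, which equals $P(\zeta)^\ast$ on the circle. Then $PP^\sharp$ has a bounded inverse on an annulus $e^{-\epsilon}\leq|\zeta|\leq e^\epsilon$. Expand
\[
P^\sharp(PP^\sharp)^{-1}=\sum_{t\in\Zset}Q_t\zeta^{-t},\qquad Q_t=(X_t,Y_t).
\]
The coefficients are real, $\|Q_t\|\leq Ce^{-\epsilon|t|}$, and $X_t-AX_{t-1}-BY_{t-1}$ equals $I$ for $t=0$ and $0$ otherwise. Given $\xi_0$, take a trajectory with $\|y(t)\|_2\leq C'e^{\epsilon t/2}\|\xi_0\|_2$, and fix $T'\geq1$ with $CC'e^{-\epsilon T'/2}\leq1/2$. The sequence
\[
\mathbf{1}_{t<T'}\,y(t)+Q_{t-T'}\,\xi(T'),\quad t\geq0,
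\]
is a trajectory. It decays like $e^{-\epsilon t}$ and starts within $\|\xi_0\|_2/2$ of $\xi_0$. Repeating the construction on the error and summing gives $\beta\leq-\epsilon$, a contradiction.
\end{IEEEproof}

On a lattice, the test becomes finite-dimensional. Consider the graph $\Zset^D$ with nearest-neighbour edges, $A_{il}=A_{i-l}\in\mathbb{R}^{n\times n}$ and $B_i=B_0$. Set $\hat A(\chi):=\sum_mA_me^{\chi^\top m}$ for $\chi\in\Cset^D$. Call $(\zeta,\chi)$ an \textit{uncontrollable mode} if
\[
\operatorname{rank}\,[\zeta I-\hat A(\chi),\,B_0]<n.
\]
Centralised stabilisability only involves imaginary $\chi$. The critical rate is determined by the other modes. The proof uses the Banach algebra method of \cite{green}.

\begin{prop}
\label{prop:lattice}
In this setting and under Assumption~\ref{ass:lti},
\begin{equation}
\label{eq:lattice}
\Gamma(M)=\sup\big(\log|\zeta|-M\|\re\chi\|_\infty\big),
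\end{equation}
where the supremum is over all uncontrollable modes.
\end{prop}
\begin{IEEEproof}
Let $h\neq0$ be a left null vector for a mode $(\zeta,\chi)$. The functional $\xi\mapsto\sum_ie^{\chi^\top i}h^\ast\xi_i$ is bounded for $\|\cdot\|_{\lambda,0}$ if $\lambda>\|\re\chi\|_\infty$. Along every linear trajectory of finite weighted norm, it is multiplied by $\zeta$ at each step. Hence $\beta(\lambda)\geq\log|\zeta|$ for these $\lambda$, which proves one inequality.

Conversely, fix $\lambda$, and let $b$ exceed $\log|\zeta|$ for all modes with $\|\re\chi\|_\infty\leq\lambda$. Consider the commutative Banach algebra of series $\sum_{i\in\Zset^D,\,t\geq0}c_{i,t}e^{\chi^\top i}\omega^t$ with norm $\sum|c_{i,t}|e^{\lambda\|i\|_1-bt}$. Its characters are the evaluations at $\|\re\chi\|_\infty\leq\lambda$, $|\omega|\leq e^{-b}$. At each of them, $[I-\omega\hat A(\chi),\,-\omega B_0]$ has rank $n$. Its maximal minors thus lie in no common maximal ideal, and generate the algebra. Cramer's rule then provides a right inverse over the algebra, whose coefficients may be replaced by their real parts. The coefficients of $\omega^t$ define convolution operators with $X_0=I$ and $X_{t+1}=AX_t+BY_t$, of norm at most $Ce^{bt}$ for every $\|\cdot\|_{\lambda,j}$. Hence $\beta(\lambda)\leq b$, which proves the other inequality.
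\end{IEEEproof}

\begin{rk}
\label{rk:tori}
The finite tori $(\Zset/N\Zset)^D$, $N\geq3$, inherit both sides of the threshold. Confined trajectories of the lattice fold onto confined trajectories of the torus. Hence Theorem~\ref{th:iss} holds uniformly in $N$ when \eqref{eq:lattice} is negative. Conversely, a confined trajectory of the torus lifts to the lattice for $T$ steps if $N>2(MT+1)$. The proof of Theorem~\ref{th:lower} then applies with the value \eqref{eq:lattice}. Below the critical rate, the gain of every controller is therefore exponential in $N$.
\end{rk}

\section{Examples}
\label{sec:ex}

The following examples are solved in closed form.

\subsection{A ring of unstable reactors}

Consider $N$ exothermic cells on a ring, with temperature deviations $c_i$. A flow $q_i$ carries heat from cell $i$ to cell $i+1$, and a fraction $1-\kappa$ of it is lost on the way:
\begin{equation}
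\label{eq:reactor}
\begin{aligned}
c_i^+&=c_i+(\alpha-1)(e^{c_i}-1)-q_i+\kappa q_{i-1},\\
q_i^+&=u_i\in[-1,1],
\end{aligned}
\end{equation}
where $\alpha>1$ and $0<\kappa<1$. The only uncontrollable modes are $\zeta=\alpha$, $e^\chi=1/\kappa$. Proposition~\ref{prop:lattice} and its proof give
\[
\Gamma(M)=\log\alpha-M\log\frac1\kappa,\qquad M^\ast=\frac{\log\alpha}{\log(1/\kappa)}.
\]
The critical rate is unbounded as $\kappa\to1$, although the plant propagates by at most one hop per sample. For $\alpha=1.1$ and $\kappa=0.99$, one finds $M^\ast\approx9.48$. With ten rounds per sample, Algorithm~\ref{algo:main} stabilises rings of every length, and tolerates disturbances of a fixed size at every cell.

With nine rounds, every controller fails on long rings, even without any assumption on its gain. Apply an impulse $w>0$ to $c_0$, and let $N>2(MT+1)$. For $T$ steps, the response stays within $|i|\leq MT+1$, and the flows cancel in $\phi:=\sum_i\kappa^{-i}c_i$. As $e^c-1\geq c$, one has $\phi^+\geq\alpha\phi$, whence
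\begin{equation}
\label{eq:runaway}
\max_ic_i(k_0+T)\geq\kappa(1-\kappa)\,e^{\Gamma(M)T}w.
\end{equation}
A temperature above $2/(\alpha-1)$ diverges whatever the inputs. Hence, for $1<M<M^\ast$, an impulse of order $e^{-\Gamma(M)N/(2M)}$ causes a runaway under every rate-$M$ controller.

\subsection{Effect of a constraint}

Add a second input $u_i'$ to the first line of \eqref{eq:reactor}. If $u_i'\in[-1,1]$, no uncontrollable mode remains, and every $M>1$ is sufficient. Now let $u_i'\in[0,1]$, which models a heater that is off at the reference. The inequality $\phi^+\geq\alpha\phi$ persists, and \eqref{eq:runaway} holds with the same exponent for all confined linear trajectories. As the heater can also be left unused, the critical rate is again $\log\alpha/\log(1/\kappa)$. A constraint that is merely touched by the reference can thus create the whole communication requirement.

\subsection{Effect of the sampling period}

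Consider the linear model $\dot c_i=\sigma_0c_i-q_i+\kappa q_{i-1}$ with $\sigma_0>0$, where the flows are held over a period $\Delta t$ and applied with a delay of one sample. Its exact discretisation has the same modes as above, with $\alpha=e^{\sigma_0\Delta t}$. If the network allows $\mu$ rounds per second, then $M=\mu\Delta t$ and
\[
\frac{\Gamma(M)}{\Delta t}=\sigma_0-\mu\log\frac1\kappa\quad\text{for all }\Delta t>\frac1\mu.
\]
For a given optimiser, the experiments of \cite{hours} exhibit an optimal sampling period. In the present example, the sampling period may affect the constants, but it affects neither the best decay rate per second nor the critical number of rounds per second.

\section{Conclusion}

The communication rate needed to stabilise a constrained nonlinear network uniformly in its size has been characterised exactly, together with the best decay exponent at every rate above one round per sample. Both are determined by centralised problems with exponential weights, and both are attained, up to an arbitrarily small margin, by a real-time NMPC scheme. The results are local around a reference trajectory, assume state measurements, and concern plants that propagate by one hop per sample. The horizon provided by the proof can be very long near the threshold. Sharp horizon estimates, output feedback and graphs of exponential growth are not treated here.

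\end{document}
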